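\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\rset}{\mathbb{R}}
\newcommand{\zset}{\mathbb{Z}}
\newcommand{\pset}{\mathbb{P}}
\newcommand{\fset}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\title[Carath\'eodory Numbers up to a bounded Error]{The multidimensional truncated Moment Problem: Carath\'eodory Numbers up to a bounded Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

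\begin{document}

\begin{abstract}
Let $\cX\subseteq\rset^n$ be a Borel set with an interior point and let $m=\binom{n+2d}{n}$. The moments up to degree $2d$ of a measure on $\cX$ can be reproduced by at most $m$ atoms. The least number of atoms which always suffices is the Carath\'eodory number. We prove that it is at least $m-\frac12(n+1)(3n+2)$ whenever $n\geq 25$ and $d\geq 64$. Thus in each of these dimensions the Richter--Tchakaloff bound is sharp up to an additive constant that depends neither on the degree nor on $\cX$. On the real projective space the difference is $n^2+O(n^{3/2})$ for large $d$. The proof constructs non-negative polynomials of degree $2d$ whose finitely many zeros lie on no hypersurface of degree $2d-2$. Consequences for flat extensions and for sums of powers of linear forms are derived.
\end{abstract}

\maketitle

\textbf{Key words:} truncated moment problem, Carath\'eodory number, positive polynomials, cubature, flat extension

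\section{Introduction}

This paper takes up the problem, studied by di~Dio and Schm\"udgen in \cite{DS}, of how many atoms are needed to solve a truncated moment problem in several variables.

Let $\cA_e$ be the space of real polynomials in $x_1,\dots,x_n$ of degree at most $e$. We write $m_e=\binom{n+e}{n}$ for its dimension and put $m=m_{2d}$. A \emph{moment functional} on a Borel set $\cX\subseteq\rset^n$ is a linear functional on $\cA_{2d}$ given by integration against a positive measure on $\cX$. By the Richter--Tchakaloff Theorem \cite{Ri,Tc} it is a non-negative combination of at most $m$ point evaluations $l_x$, $x\in\cX$. The \emph{Carath\'eodory number} $\cat_{n,2d}(\cX)$ is the least number of point evaluations that suffices for every moment functional. For the real projective space $\cX=\pset^n$ we use the same notation, with forms of degree $2d$ in $n+1$ variables in place of $\cA_{2d}$. In the language of numerical integration, $\cat_{n,2d}(\cX)$ is the number of nodes which a positive cubature formula of degree $2d$ needs for the worst measure.

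Since each atom carries $n+1$ parameters, one might expect far fewer than $m$ atoms to be enough. Our main result (Theorem \ref{thm:main}) says that only a bounded number of atoms can be saved. If $n\geq25$ and $d\geq64$, then
\begin{equation}\label{eq:intro1}
\binom{n+2d}{n}-\frac{(n+1)(3n+2)}{2}\;\leq\;\cat_{n,2d}(\cX)\;\leq\;\binom{n+2d}{n}
\end{equation}
for $\cX=\pset^n$ and for every Borel set $\cX\subseteq\rset^n$ with an interior point. An error of order $n^2$ cannot be avoided. For $n\geq25$ and $2d>(n+1)^2$ we obtain (Theorem \ref{thm:proj})
\begin{equation}\label{eq:intro2}
(n+1)^2-1\;\leq\;\binom{n+2d}{n}-\cat_{n,2d}(\pset^n)\;\leq\;n^2+O(n^{3/2})
\end{equation}
with an absolute implied constant. The exact value is not determined here. The lower bound in (\ref{eq:intro1}) does not cover odd degrees or the dimensions $3\leq n\leq 24$, and no bound of this kind holds for $n\leq2$.

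The plan of the paper is the following. In Section \ref{sec:pert} we perturb a sum of squares vanishing on a grid by a polynomial $g$ which is non-negative on the grid only. This turns the search for many independent zeros into a question of linear algebra about the zeros of $g$ in the grid. Section \ref{sec:grid} collects facts on polynomial functions on grids. In Section \ref{sec:rigid} we answer the question for a polynomial $g$ whose zeros form a union of slabs: the only first order motions of the grid that keep these zeros on a hypersurface of degree $2d$ are the projective ones. Section \ref{sec:lower} contains the lower bounds and Section \ref{sec:upper} the upper bound. Applications follow in Section \ref{sec:appl}.

On the line the Carath\'eodory number is $d+1$. In the plane, bounds of size $\frac32d^2$, that is about $\frac34m$, were proved by Riener and Schweighofer \cite{RS} and in \cite{DS}. They rest on Petrovsky's inequality, whose sharpness is studied in \cite{BDIM}. For curves see \cite{DK,BBS}. For general $n$, the bounds $m/(n+1)\leq\cat_{n,2d}(\rset^n)\leq m-1$ are in \cite{DS}. The closest earlier work is that of di~Dio and Kummer \cite{DK}. Following \cite{RS}, they use the sum of squares vanishing on a grid and prove
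\begin{equation}\label{eq:DK}
\cat_{n,2d}(\rset^n)\geq m-n\binom{n+d}{n}+\binom n2 .
\end{equation}
For fixed $n$ and $d\to\infty$ this misses $m$ by the proportion $n2^{-n}$, so by a term of order $d^n$. We start from the same grid. Perturbing a sum of squares with finitely many zeros goes back to Hilbert \cite{Hi}, see \cite{Re2}. In his construction the perturbation is singular at the zeros that are kept. Ours is not, so the zeros move, and this motion supplies the missing conditions. The analogue of (\ref{eq:intro1}) for quadratic forms on the orthant is a recent result of Lavi \cite{La} on the cp-rank.

We denote the real zero set of $f$ by $\cZ(f)$. For $X\subseteq\rset^n$, $I_e(X)$ is the space of all elements of $\cA_e$ vanishing on $X$. A polynomial of negative degree is zero.

\section{Carath\'eodory Numbers and Perturbations of a Grid}\label{sec:pert}

\begin{dfn}
A polynomial $f\in\cA_{2d}$ is \emph{admissible} if $f\geq0$ on $\rset^n$, the set $\cZ(f)$ is finite, and the homogeneous part of degree $2d$ of $f$ is positive definite.
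\end{dfn}

The following principle is taken from \cite[Thm.\ 18]{DS} and \cite{DK}.

\begin{prop}\label{prop:zeros}
Let $f$ be admissible. If $\cX=\pset^n$ or $\cX\subseteq\rset^n$ is a Borel set with an interior point, then $\cat_{n,2d}(\cX)\geq m-\dim I_{2d}(\cZ(f))$.
\end{prop}
\begin{proof}
For $\cX\subseteq\rset^n$ an affine change of coordinates moves $\cZ(f)$ into $\cX$. For $\cX=\pset^n$ we homogenize $f$, which creates no new zero. The functionals $l_x$, $x\in\cZ(f)$, span a space of dimension $r=m-\dim I_{2d}(\cZ(f))$. Choose a positive combination $L$ of them outside the finitely many subspaces spanned by fewer than $r$ of them. Since $L(f)=0$, each representing measure of $L$ lives on $\cZ(f)$. Hence it has at least $r$ atoms.
\end{proof}

For an integer $w\geq2$ put
\[T_w=\left\{-\tfrac{w-1}{2},-\tfrac{w-3}{2},\dots,\tfrac{w-1}{2}\right\},\qquad p_w(t)=\prod_{a\in T_w}(t-a).\]
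Let $d\geq2$. Our grid is $Y=T_d^n$, the zero set of $f_0=\sum_ip_d(x_i)^2$.

\begin{dfn}\label{dfn:T}
Suppose $g\in\cA_{2d}$ is non-negative on $Y$ and $Z:=Y\cap\cZ(g)$ is not empty. For $z\in Y$ set $\gamma_i(z)=\partial_ig(z)/p_d'(z_i)$. For $k=0,1,2$ define
\[\cT_k=\Big\{\Big(h+\sum_{i=1}^n\gamma_iu_i\Big)\Big|_Z\;:\;h\in\cA_{2d-k},\ u_1,\dots,u_n\in\cA_{d-k}\Big\}\subseteq\rset^Z.\]
\end{dfn}

\begin{thm}\label{thm:pert}
In this situation there is an admissible polynomial $f$ such that
\[\dim I_{2d-k}(\cZ(f))\leq m_{2d-k}-\dim\cT_k\qquad\text{for } k=0,1,2.\]
\end{thm}
\begin{proof}
Choose $h^\tau\in\cA_{2d}$ and $u_i^\tau\in\cA_d$, depending linearly on $\tau\in\cT_0$, such that $\tau=(h^\tau-\sum_i\gamma_iu_i^\tau)|_Z$. Put
\[f_{\eta,\tau}=\sum_{i=1}^n\big(p_d(x_i)+\eta u_i^\tau\big)^2+\eta g+\eta^2h^\tau\in\cA_{2d}.\]

First we locate the minima. Let $\tau$ range over a bounded open set and let $|\eta|$ be small. Take small disjoint balls around the points of $Y$ on which the Hessian of $f_0$ is positive definite. Outside these balls $f_0(x)\geq c_0(1+|x|^2)^d$ for some $c_0>0$. Hence $f_{\eta,\tau}$ is positive outside the balls and its part of degree $2d$ is positive definite. In the ball around $z\in Y$ it is strictly convex and has a unique minimizer $x_z=x_z(\eta,\tau)=z+O(\eta)$, which is smooth in $(\eta,\tau)$ by the implicit function theorem. The equation $\nabla f_{\eta,\tau}(x_z)=0$ gives
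\begin{equation}\label{eq:shift}
p_d(x_{z,i})+\eta u_i^\tau(x_z)=-\tfrac{\eta}{2}\gamma_i(z)+O(\eta^2).
\end{equation}
Thus $p_d'(z_i)(x_{z,i}-z_i)=-\eta\big(u_i^\tau(z)+\frac12\gamma_i(z)\big)+O(\eta^2)$. With $\omega=\frac14\sum_i\gamma_i^2$ it follows that
\[f_{\eta,\tau}(x_z)=\eta g(z)+\eta^2\Big(h^\tau-\sum_i\gamma_iu_i^\tau-\omega\Big)(z)+O(\eta^3).\]
For $z\in Y\setminus Z$ and small $\eta>0$ this is positive. For $z\in Z$ the function $\mu_z(\eta,\tau)=\eta^{-2}f_{\eta,\tau}(x_z)$ extends smoothly to $\eta=0$, and
\begin{equation}\label{eq:mu}
\mu_z(0,\tau)=\tau(z)-\omega(z).
\end{equation}

Next we choose $\tau$. The evaluations $\tau\mapsto\tau(z)$, $z\in Z$, span the dual space of $\cT_0$. So we can pick $\Phi(\tau)=\sum_{z\in Z}c_z\tau(z)$, with all $c_z>0$, outside every proper subspace spanned by some of these evaluations. The constant function $1$ lies in $\cT_0$. Fix a constant function $\tau_1>\max\omega$ and a closed ball $K\subset\cT_0$ whose interior contains the compact set $\{\tau:\tau\geq\omega-1\text{ on }Z,\ \Phi(\tau)\leq\Phi(\tau_1)\}$. For small $\eta>0$ let $\tau_\eta$ minimize $\Phi$ on
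\[\{\tau\in K:\mu_z(\eta,\tau)\geq0\text{ for all }z\in Z\}.\]
By (\ref{eq:mu}) this set contains $\tau_1$, and $\tau_\eta$ is an interior point of $K$. We pass to a sequence $\eta\to0$ along which $Z':=\{z\in Z:\mu_z(\eta,\tau_\eta)=0\}$ is constant. Then $f_{\eta,\tau_\eta}$ is admissible with zero set $\{x_z:z\in Z'\}$.

The derivative of each $\mu_z$ in the direction $1\in\cT_0$ tends to $1$. Hence the Karush--Kuhn--Tucker conditions hold, that is, $\Phi=\sum_{z\in Z'}\lambda_zD_\tau\mu_z(\eta,\tau_\eta)$ with $\lambda_z\geq0$. Applying both sides to $1$ shows that the $\lambda_z$ stay bounded. In the limit $\Phi$ becomes a linear combination of the evaluations at $Z'$. By the choice of $\Phi$ these evaluations span the dual of $\cT_0$. So restriction to $Z'$ is injective on $\cT_0$, and therefore on $\cT_k\subseteq\cT_0$.

Finally let $h\in\cA_{2d-k}$ and $u_i\in\cA_{d-k}$. The polynomial
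\[h-2\sum_iu_i\big(\eta^{-1}p_d(x_i)+u_i^{\tau_\eta}\big)\]
belongs to $\cA_{2d-k}$. By (\ref{eq:shift}) its value at $x_z$ tends to $(h+\sum_i\gamma_iu_i)(z)$. Since linear independence is an open condition, the restriction of $\cA_{2d-k}$ to $\{x_z:z\in Z'\}$ has dimension at least $\dim\cT_k$ for small $\eta$ in our sequence.
\end{proof}

\section{Polynomial Functions on Grids and Slabs}\label{sec:grid}

Throughout Sections \ref{sec:grid} and \ref{sec:rigid} we assume that
\[n\geq25,\qquad d\geq J(n),\]
where $J(n)=2^\rho$ is the least power of two greater than $n$. Put $G=\fset_2^\rho$.

Let $\cR_e$ be the space of restrictions of $\cA_e$ to $Y$. The monomials of degree at most $e$ with all exponents less than $d$ form a basis of $\cR_e$. In particular we may identify $\cR_e$ with $\cA_e$ for $e<d$. The associated graded algebra is
\[\Gamma=\rset[x_1,\dots,x_n]/(x_1^d,\dots,x_n^d).\]
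The class of $\varphi\in\cR_e$ in $\cR_e/\cR_{e-1}=\Gamma_e$ is denoted by $[\varphi]_e$.

We need the strong Lefschetz property of monomial complete intersections, due to Stanley \cite{St}, see also \cite{Wa}.

\begin{prop}\label{prop:SLP}
Let $\Delta=\rset[x_1,\dots,x_r]/(x_1^{a_1},\dots,x_r^{a_r})$ with $a_i\geq1$, and let $\ell$ be a linear form all of whose coefficients are non-zero. If $2e+s\leq\sum_i(a_i-1)$, then multiplication by $\ell^s$ is injective on $\Delta_e$.
\end{prop}

\begin{lem}\label{lem:signs}
There are distinct non-trivial characters $\eps_1,\dots,\eps_n:G\to\{\pm1\}$ such that for $j\neq j'$ the vectors $(\eps_i(j))_i$ and $(\eps_i(j'))_i$ agree in at least nine places and differ in at least nine places.
\end{lem}
\begin{proof}
With $\eps_i(j)=(-1)^{\xi_i\cdot j}$, we need $n$ distinct non-zero vectors $\xi_i\in G$ on which each non-zero linear functional takes each value at least nine times. If $n\leq31$, then $\rho=5$. On the $31$ non-zero vectors the values are taken $15$ and $16$ times, and we omit at most six vectors. So any choice works.

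If $n\geq32$, then $\rho\geq6$ and $n\geq2^{\rho-1}$. Let $q(a)=a_1a_2+a_3a_4+a_5a_6$. We have $\sum_{a\in\fset_2^6}(-1)^{q(a)+a\cdot j}=\pm8$ for all $j\in\fset_2^6$, with the sign $+$ for $j=0$. Hence $q=1$ has $28$ solutions in $\fset_2^6$, and each non-zero functional splits them into $12$ and $16$. It follows that the $28\cdot2^{\rho-6}\leq n$ solutions in $G$ have the required property. Add further non-zero vectors arbitrarily.
\end{proof}

We fix such characters and put $\ell_j=\sum_i\eps_i(j)x_i$ for $j\in G$.

\begin{lem}\label{lem:cancel}
Let $\Delta=\rset[x_1,\dots,x_n]/(x_1^{a_1},\dots,x_n^{a_n})$ with $a_i\geq1$. Suppose that any nine of the numbers $a_i-1$ have sum at least $2E-1$. Then for homogeneous $\varphi\in\Delta$:
\begin{itemize}
\item[\em (i)] If $\deg\varphi<E$ and $\ell_j\varphi=0$, then $\varphi=0$.
\item[\em (ii)] If $\deg\varphi<E$, $j'\neq j$ and $\ell_{j'}\varphi\in(\ell_j^\beta)$, then $\varphi\in(\ell_j^\beta)$.
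\item[\em (iii)] If $\deg\varphi\leq E$ and $\varphi\in(\ell_j^{\beta_j})$ for all $j$, then $\varphi\in\big(\prod_j\ell_j^{\beta_j}\big)$.
\end{itemize}
In particular this holds for $\Delta=\Gamma$ and $E=4d$.
\end{lem}
\begin{proof}
Let $j'\neq j$ and write $\ell_j=P'+P''$, $\ell_{j'}=P'-P''$. The forms $P'$ and $P''$ involve complementary sets of at least nine variables each. Accordingly $\Delta=\Delta'\otimes\Delta''$. By Proposition \ref{prop:SLP}, multiplication by $P'$ is injective on $\Delta'$ in degrees less than $E$. So if $U'$ is a graded complement of $P'\Delta'$, the map $U'\otimes\rset[P']\to\Delta'$ is bijective in degrees at most $E$. The same holds for $P''$. Thus in degrees at most $E$ the algebra $\Delta$ agrees with a free module over the polynomial ring $\rset[P',P'']=\rset[\ell_j,\ell_{j'}]$. This gives (i) and (ii). Repeated use of (ii) gives (iii). The last claim holds because $9(d-1)\geq8d-1$.
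\end{proof}

Put $\sigma=n(d-1)$. On $Y$ each $\ell_j$ takes values in $\frac\sigma2+\zset$. Choose $c\in\{\frac12,1\}$ such that $\ell_j-c$ takes values in $\frac12+\zset$. Since $d\geq|G|$, we can choose even integers $w_j\geq2$ with $\sum_{j\in G}w_j=2d$.

\begin{dfn}
A \emph{slab pair} is a pair $(y,w)$ of the form $(x_i,d)$ or $(\ell_j-c,w_j)$. Its \emph{slab} is the set $Y\cap\cZ(p_w(y))$. The linear part of $y$ is denoted by $\bar y$.
\end{dfn}

The slab of $(x_i,d)$ is all of $Y$. The next lemma is proved by the usual argument with inclusion matrices; for the Boolean cube compare \cite{HR}.

\begin{lem}\label{lem:slice}
For each slab pair $(y,w)$ there is a set $M$ of homogeneous polynomials with the following properties.
\begin{itemize}
\item[\em (i)] Each $\cR_e$ is spanned by the functions $b\,y^a$ with $b\in M$ and $\deg b+a\leq e$.
\item[\em (ii)] For each $t\in T_w$ the elements of $M$ of degree at most $4d$ are linearly independent on $Y\cap\{y=t\}$.
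\end{itemize}
Consequently, if $e\leq4d$ and $\varphi\in\cR_e$ vanishes on the slab, then $\varphi\in p_w(y)\cR_{e-w}$.
\end{lem}
\begin{proof}
For $y=x_i$ take the monomials in the other variables with exponents less than $d$.

Let $y=\ell_j-c$. Since $Y$ is invariant under sign changes, we may assume that $\ell_j=\sum_ix_i$. Let $M$ represent a homogeneous basis of $\Gamma/(\ell_j)$. Then (i) follows by induction on $e$. By Lemma \ref{lem:cancel}(i), $M$ has exactly $\dim\Gamma_{4d}$ elements of degree at most $4d$. By (i) they span the restriction of $\cR_{4d}$ to $Y\cap\{y=t\}$. It remains to find $\dim\Gamma_{4d}$ independent functions in this restriction.

Use the coordinates $\zeta_i=x_i+\frac{d-1}2\in\{0,\dots,d-1\}$. Our set is given by $|\zeta|=N$, where $N=\frac\sigma2+t+c$ is an integer. We have $|t+c|\leq d+1$ and $\frac\sigma2\geq5d+1$, so $4d\leq N\leq\sigma-4d$. For $a\in\{0,\dots,d-1\}^n$ with $|a|=4d$, the multinomial theorem gives in $\Gamma$
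\[\ell_j^{N-4d}\,\frac{x^a}{a!}=(N-4d)!\sum_{|\zeta|=N}\ \prod_{i=1}^n\binom{\zeta_i}{a_i}\ \frac{x^\zeta}{\zeta!}.\]
By Proposition \ref{prop:SLP} the left hand sides are linearly independent. Hence so are the functions $\prod_i\binom{\zeta_i}{a_i}\in\cR_{4d}$ on the set $|\zeta|=N$. This proves (ii).

For the last assertion write $\varphi=\sum_bb\,a_b(y)$ with $\deg a_b\leq e-\deg b$. By (ii) each $a_b$ vanishes on $T_w$, so it is divisible by $p_w$.
\end{proof}

\begin{lem}\label{lem:pade}
Let $(y,w)$ be a slab pair, $k\in\{0,1,2\}$, $e\leq2d$ and $\varphi\in\cR_e$. Suppose that $p_w'(y)\varphi$ agrees on the slab with an element of $\cR_{w-k}$.
\begin{itemize}
\item[\em (i)] $[\varphi]_e$ is divisible in $\Gamma$ by $\bar y^{\,\beta}$, where $\beta=\min\{w,\lfloor e/2\rfloor\}$.
\item[\em (ii)] If $e\leq3-k$, then the restriction of the polynomial $\varphi$ to the hyperplane $y=0$ has degree at most $1-k$.
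\end{itemize}
\end{lem}
\begin{proof}
By Lemma \ref{lem:slice}(i) and division by $p_w$ we can write
\begin{equation}\label{eq:expand}
\varphi=p_w(y)\psi+\sum_{b\in M}b\,a_b(y),\qquad\psi\in\cR_{e-w},\quad\deg a_b\leq\min\{w-1,e-\deg b\}.
\end{equation}
The given element of $\cR_{w-k}$ has the form $\sum_bb\,c_b(y)$ with $\deg c_b\leq w-k-\deg b$. Lemma \ref{lem:slice}(ii) yields $a_b=c_b/p_w'$ on $T_w$. By Lagrange interpolation, $\sum_{t\in T_w}q(t)/p_w'(t)=0$ whenever $\deg q\leq w-2$. Therefore
\begin{equation}\label{eq:orth}
\sum_{t\in T_w}a_b(t)q(t)=0\qquad\text{if }\deg q\leq k+\deg b-2.
\end{equation}

(i): If $a_b\neq0$, then $\sum_ta_b(t)^2>0$, so $\deg a_b\geq\deg b-1$ by (\ref{eq:orth}). A term of degree $e$ in the sum in (\ref{eq:expand}) thus has $\deg a_b\geq(e-1)/2$, that is, $\deg a_b\geq\lfloor e/2\rfloor$. The term $p_w(y)\psi$ contributes a multiple of $\bar y^{\,w}$.

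(ii): Now (\ref{eq:expand}) is an identity of polynomials, and $\deg\psi\leq1-k$. If $\deg b\geq2-k$, then $\deg a_b\leq1$, and $\sum_ta_b(t)=0$ by (\ref{eq:orth}). As $T_w$ is symmetric, $a_b(0)=0$. So on $y=0$ only terms of degree at most $1-k$ remain.
\end{proof}

\section{Rigidity of a Union of Slabs}\label{sec:rigid}

We apply Definition \ref{dfn:T} to the polynomial
\[g=\prod_{j\in G}p_{w_j}(\ell_j-c)\in\cA_{2d}.\]
For even $w$ the polynomial $p_w$ is non-negative on $\frac12+\zset$. Hence $g\geq0$ on $Y$, and $Z=Y\cap\cZ(g)$ is the union of the slabs of the pairs $(\ell_j-c,w_j)$.

\begin{lem}\label{lem:ideal}
An element of $\cR_{2d}$ which vanishes on $Z$ is a scalar multiple of $g$. An element of $\cR_{2d-1}$ which vanishes on $Z$ is zero.
\end{lem}
\begin{proof}
Let $e\leq2d$ and let $\varphi\in\cR_e$ vanish on $Z$. By Lemma \ref{lem:slice}, $[\varphi]_e$ is divisible by each $\ell_j^{w_j}$. By Lemma \ref{lem:cancel}(iii) it is divisible by their product $[g]_{2d}$. If $e<2d$, this forces $[\varphi]_e=0$, and the second assertion follows by induction. If $e=2d$, subtract a multiple of $g$ and use the second assertion.
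\end{proof}

\begin{dfn}
For $k=0,1,2$ let $\cV_k$ be the space of maps $v=(v_1,\dots,v_n):Y\to\rset^n$ such that $p_d'(x_i)v_i\in\cR_{d-k}$ for all $i$. Put $\partial_vg=\sum_iv_i\partial_ig$ and
\[\cK_k=\{v\in\cV_k:\partial_vg\text{ agrees on }Z\text{ with an element of }\cR_{2d-k}\}.\]
\end{dfn}

One should think of $\cV_0$ as the first order motions of the grid caused by changing the equations $p_d(x_i)=0$. Clearly $\cK_2\subseteq\cK_1\subseteq\cK_0$. Every function of $x_i$ alone lies in $\cR_{d-1}$, so $v_i\in\cR_{2d-1}$ for $v\in\cV_0$. Moreover, $\cT_k$ is the sum of $\cR_{2d-k}|_Z$ and $\{\partial_vg|_Z:v\in\cV_k\}$. Therefore
\begin{equation}\label{eq:dimT}
\dim\cT_k=\dim\cR_{2d-k}|_Z+n\dim\cR_{d-k}-\dim\cK_k.
\end{equation}

\begin{lem}\label{lem:separate}
Let $v\in\cK_k$. For every slab pair $(y,w)$ the function $p_w'(y)\,\bar y(v)$ agrees on the slab with an element of $\cR_{w-k}$.
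\end{lem}
\begin{proof}
For $y=x_i$ this is the definition of $\cV_k$. Let $y=\ell_j-c$, $w=w_j$ and $g_j=g/p_w(y)$. By the product rule, $\partial_vg=g_j\,p_w'(y)\,\ell_j(v)$ on the slab. Let $\varphi\in\cR_e$ agree with $p_w'(y)\ell_j(v)$ on the slab, with $e\geq0$ minimal. Then $e\leq w+2d-2$. Since $v\in\cK_k$, there is $h\in\cR_{2d-k}$ such that $g_j\varphi-h$ vanishes on the slab.

Assume $e>w-k$. Then $2d-k<e+2d-w\leq4d$, and Lemma \ref{lem:slice} gives
\[\prod_{j'\neq j}\ell_{j'}^{w_{j'}}\cdot[\varphi]_e\in(\ell_j^w).\]
By Lemma \ref{lem:cancel}(ii), $[\varphi]_e\in(\ell_j^w)$. Subtracting a multiple of $p_w(y)$ from $\varphi$ now lowers $e$, a contradiction.
\end{proof}

Thus Lemma \ref{lem:pade} applies to all the functions $v_i$ and $\ell_j(v)$.

\begin{lem}\label{lem:cubic}
If $v\in\cK_0$, then $v_1,\dots,v_n\in\cR_3$.
\end{lem}
\begin{proof}
Let $e\leq2d-1$ be minimal such that all $v_i\in\cR_e$, and assume $e\geq4$. Put $\alpha=\lfloor e/2\rfloor$ and $\beta_j=\min\{w_j,\alpha\}$. Then $2\leq\beta_j\leq\alpha\leq d-1$ and $e\leq2\alpha+1$. By Lemma \ref{lem:pade}(i) there are homogeneous polynomials $A_i$ and $B_j$ of degrees $e-\alpha$ and $e-\beta_j$ such that in $\Gamma$
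\begin{equation}\label{eq:syz}
[v_i]_e=x_i^\alpha A_i,\qquad\sum_i\eps_i(j)\,x_i^\alpha A_i=\ell_j^{\beta_j}B_j.
\end{equation}

Reduce the second equation modulo $(x_1^\alpha,\dots,x_n^\alpha)$. Since $9(\alpha-1)\geq4\alpha+1$, Lemma \ref{lem:cancel}(i) applies to this quotient with $E=2\alpha+1$. It shows that $B_j=\sum_ix_i^\alpha B_{ji}$ with homogeneous polynomials $B_{ji}$ of degree $e-\beta_j-\alpha<\alpha$. Hence
\[\sum_ix_i^\alpha\big(\eps_i(j)A_i-\ell_j^{\beta_j}B_{ji}\big)=0\quad\text{in }\Gamma.\]
Fix $i$. A monomial $x_i^\alpha x^a$ with $a_i<d-\alpha$ and $a_r<\alpha$ for $r\neq i$ is non-zero in $\Gamma$ and can occur only in the $i$-th summand. Therefore
\[\eps_i(j)A_i=\ell_j^{\beta_j}B_{ji}\quad\text{in}\quad\Delta_i:=\rset[x_1,\dots,x_n]/\big(x_i^{d-\alpha},\,x_r^\alpha\ (r\neq i)\big).\]

Since $8(\alpha-1)\geq2\alpha+1$, Lemma \ref{lem:cancel} applies to $\Delta_i$ with $E=\alpha+1\geq\deg A_i$. By part (iii), $A_i$ is divisible in $\Delta_i$ by $\prod_j\ell_j^{\beta_j}$. This product has degree at least $\alpha+2$ if some $\beta_j$ equals $\alpha$, and degree $2d$ otherwise. In both cases its degree exceeds $\alpha+1$. So $A_i=0$ in $\Delta_i$, and then $B_{ji}=0$ in $\Delta_i$ by part (i). As $\deg B_{ji}<\alpha$, the polynomial $B_{ji}$ is divisible by $x_i^{d-\alpha}$. Thus $x_i^\alpha B_{ji}=0$ in $\Gamma$ for all $i$, and so $B_j=0$ in $\Gamma$.

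Now (\ref{eq:syz}) reads $\sum_i\eps_i(j)[v_i]_e=0$ for all $j\in G$. Distinct characters are linearly independent, so all $[v_i]_e$ vanish. This contradicts the minimality of $e$.
\end{proof}

The following theorem is the goal of this section.

\begin{thm}\label{thm:rigid}
Each $v\in\cK_0$ has the form
\begin{equation}\label{eq:projective}
v(x)=v^0+Sx+\Lambda(x)\,x
\end{equation}
with a vector $v^0$, a matrix $S$ and a linear form $\Lambda$. Moreover,
\[\dim\cK_0\leq n^2+2n,\qquad\dim\cK_1\leq n+1,\qquad\cK_2=\{0\}.\]
\end{thm}
\begin{proof}
By Lemmas \ref{lem:cubic} and \ref{lem:pade}(ii), $v$ is a polynomial map of degree at most $3$, and
\begin{equation}\label{eq:restr}
v_i|_{x_i=0}\quad\text{and}\quad\ell_j(v)|_{\ell_j=c}\quad\text{have degree at most }1.
\end{equation}
In particular the cubic and the quadratic part of $v_i$ are divisible by $x_i$. Below $i,r,s$ are distinct indices and we write $\eps_i$ for $\eps_i(j)$. For a quadratic form $Q$, the coefficients of $x_i^2$ and $x_ix_r$ are denoted by $Q^{ii}$ and $Q^{ir}=Q^{ri}$.

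\emph{Cubic terms.} Let $x_iA_i$ be the cubic part of $v_i$. By (\ref{eq:restr}), for each $j$ there is a quadratic form $B$ with $\sum_i\eps_ix_i(A_i-B)=0$. The coefficients of $x_i^3$ and $x_i^2x_r$ give
\[B^{ii}=A_i^{ii},\qquad B^{ir}=A_i^{ir}+\eps_i\eps_r\,\theta_{ir},\qquad\text{where }\theta_{ir}:=A_r^{ii}-A_i^{ii}.\]
Interchange $i$ and $r$. As $\eps_i\eps_r$ takes both signs, we get $A_i^{ir}=A_r^{ir}=:Q^{ir}$ and $\theta_{ir}=\theta_{ri}$. The coefficient of $x_ix_rx_s$ now gives
\[\eps_i(A_i^{rs}-Q^{rs})+\eps_r(A_r^{is}-Q^{is})+\eps_s(A_s^{ir}-Q^{ir})=\eps_i\eps_r\eps_s(\theta_{ir}+\theta_{is}+\theta_{rs}).\]
The four characters in this identity are distinct, so all four brackets vanish. For fixed $s\neq s'$ the numbers $\theta_{is}-\theta_{is'}$, $i\neq s,s'$, then have pairwise sums zero, so they vanish. Hence all $\theta_{ir}$ are equal, and therefore zero. This proves that all $A_i$ are equal to one quadratic form $Q$.

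\emph{Quadratic terms.} Let $x_i\sum_la_{il}x_l$ be the quadratic part of $v_i$. The cubic part of $\ell_j(v)$ is $\ell_jQ$. So by (\ref{eq:restr}), for each $j$ there are numbers $b_l$ with
\[cQ+\sum_i\eps_ix_i\sum_la_{il}x_l=\ell_j\sum_lb_lx_l.\]
The coefficient of $x_i^2$ gives $b_i=a_{ii}+c\,\eps_iQ^{ii}$. That of $x_ix_r$ then gives
\[cQ^{ir}+\eps_i(a_{ir}-a_{rr})+\eps_r(a_{ri}-a_{ii})-c\,\eps_i\eps_r(Q^{ii}+Q^{rr})=0.\]
The characters $1,\eps_i,\eps_r,\eps_i\eps_r$ are distinct and $c\neq0$. Hence $Q^{ir}=0$, $Q^{ii}+Q^{rr}=0$ and $a_{ir}=a_{rr}$. So $Q=0$, and (\ref{eq:projective}) holds with $\Lambda=\sum_ra_{rr}x_r$. The bound for $\cK_0$ follows.

Let $v\in\cK_1$. By (\ref{eq:projective}) and Lemma \ref{lem:pade}(ii), the restrictions in (\ref{eq:restr}) are constant. Hence $S$ is diagonal, say with entries $s_i$, and $\sum_i\eps_is_ix_i+c\Lambda$ is a multiple of $\ell_j$. Writing $\Lambda=\sum_i\Lambda_ix_i$, we get $s_i+c\Lambda_i\eps_i=s_r+c\Lambda_r\eps_r$ for all $j$. Thus $\Lambda=0$ and $v=v^0+s_1x$, which proves the bound for $\cK_1$.

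If $v\in\cK_2$, then $v=v^0+s_1x$, and the restrictions in (\ref{eq:restr}) are zero by Lemma \ref{lem:pade}(ii). The first ones give $v^0=0$ and the second ones give $s_1c=0$.
\end{proof}

\section{Carath\'eodory Numbers: Lower Bounds}\label{sec:lower}

\begin{thm}\label{thm:poly}
Let $n\geq25$ and $d\geq J(n)$. There is an admissible polynomial of degree $2d$ in $n$ variables whose zero set $X$ satisfies
\[\dim I_{2d}(X)\leq(n+1)^2+\binom{n+1}{2},\qquad\dim I_{2d-1}(X)\leq n+1,\qquad I_{2d-2}(X)=\{0\}.\]
\end{thm}
\begin{proof}
Take the polynomial provided by Theorem \ref{thm:pert} for the polynomial $g$ of Section \ref{sec:rigid}. Counting monomials with exponents less than $d$, we find
\[\dim\cR_{2d}=m_{2d}-nm_d+\binom n2,\qquad\dim\cR_d=m_d-n,\]
and for $k=1,2$
\[\dim\cR_{2d-k}=m_{2d-k}-nm_{d-k},\qquad\dim\cR_{d-k}=m_{d-k}.\]
Insert this into (\ref{eq:dimT}) and use Lemma \ref{lem:ideal}. We obtain
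\[m_{2d}-\dim\cT_0\leq\binom{n+1}{2}+1+\dim\cK_0,\qquad m_{2d-k}-\dim\cT_k=\dim\cK_k\quad(k=1,2).\]
Theorem \ref{thm:rigid} completes the proof.
\end{proof}

Adding such polynomials in separate groups of variables improves the first bound and removes the need for $d$ to grow with $n$.

\begin{prop}\label{prop:blocks}
Let $n=n_1+\dots+n_r$, where $n_\nu\geq25$ and $d\geq J(n_\nu)$ for all $\nu$. There is an admissible polynomial of degree $2d$ in $n$ variables whose zero set $X$ satisfies
\begin{equation}\label{eq:blocks}
\dim I_{2d}(X)\leq(n+1)(n+r)+\sum_{\nu=1}^r\binom{n_\nu+1}{2}.
\end{equation}
\end{prop}
\begin{proof}
Split the variables into groups of sizes $n_\nu$. In the $\nu$-th group take a polynomial $f_\nu$ from Theorem \ref{thm:poly}, with zero set $X_\nu$. Then $\sum_\nu f_\nu$ is admissible with zero set $X=X_1\times\dots\times X_r$.

In the $\nu$-th group choose a basis $P_\nu\cup Q_\nu$ of the polynomial ring with the following property. For each $e$, its elements of degree at most $e$ form a basis of the polynomials of degree at most $e$, and those in $Q_\nu$ form a basis of $I_e(X_\nu)$. Then $P_\nu$ is linearly independent on $X_\nu$. The products of degree at most $2d$ with one factor from each basis form a basis of $\cA_{2d}$. Those with all factors in the sets $P_\nu$ are linearly independent on $X$. So $\dim I_{2d}(X)$ is at most the number of the remaining products.

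A factor from $Q_\nu$ has degree at least $2d-1$. The other factors are constant, or one of them has degree one and the factor from $Q_\nu$ has degree $2d-1$. Thus the number of remaining products is at most
\[\sum_\nu\left[(n_\nu+1)^2+\binom{n_\nu+1}{2}+(n_\nu+1)(n-n_\nu)\right],\]
which is the right hand side of (\ref{eq:blocks}).
\end{proof}

We can now prove the main theorem of the paper.

\begin{thm}\label{thm:main}
Let $n\geq25$ and $d\geq64$. Suppose that $\cX=\pset^n$ or that $\cX\subseteq\rset^n$ is a Borel set with an interior point. Then
\[\binom{n+2d}{n}-\frac{(n+1)(3n+2)}{2}\leq\cat_{n,2d}(\cX)\leq\binom{n+2d}{n}.\]
If in addition $d\geq2n$, then $\cat_{n,2d}(\cX)\geq\binom{n+2d}{n}-n^2-O(n^{3/2})$ with an absolute implied constant.
\end{thm}
\begin{proof}
The upper bound is the Richter--Tchakaloff Theorem. For the lower bounds we combine Propositions \ref{prop:zeros} and \ref{prop:blocks}.

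Write $n$ as a sum of $r$ integers $n_\nu\in[25,49]$. Then $J(n_\nu)\leq64\leq d$. We have
\[\binom{n+1}{2}-\sum_\nu\binom{n_\nu+1}{2}=\frac12\sum_\nu n_\nu(n-n_\nu)\geq\frac{25}{2}(r-1)n\geq(r-1)(n+1).\]
So the right hand side of (\ref{eq:blocks}) is at most $(n+1)^2+\binom{n+1}2=\frac12(n+1)(3n+2)$.

If $d\geq2n$, put $b=\max\{25,\lfloor\sqrt n\rfloor\}$ and write $n$ as a sum of integers $n_\nu\in[b,2b-1]$. Then $J(n_\nu)\leq2n\leq d$. The right hand side of (\ref{eq:blocks}) is at most $(n+1)(n+n/b)+nb=n^2+O(n^{3/2})$.
\end{proof}

\begin{exa}
For $n=25$ and every $d\geq64$ we obtain $m-1001\leq\cat_{25,2d}(\rset^{25})\leq m$. Already for $d=64$, the bound (\ref{eq:DK}) differs from $m$ by more than $10^{23}$.
\end{exa}

\begin{rem}
The lower bound is not confined to boundary points of the moment cone. On $\pset^n$ the functionals representable by at most a given number of atoms form a closed set \cite[Prop.\ 21]{DS}. Hence the lower bound also holds for all moment functionals close to the one constructed above. These include integrals against smooth positive densities on a ball in $\cX$.
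\end{rem}

\section{Carath\'eodory Numbers: An upper Bound on the projective Space}\label{sec:upper}

We iterate the step from the interior to the boundary of the moment cone used in \cite[Prop.\ 8]{DS}, and we keep track of the linear maps that preserve the support.

\begin{prop}\label{prop:upper}
If $2d>(n+1)^2$, then $\cat_{n,2d}(\pset^n)\leq m-(n+1)^2+1$.
\end{prop}
\begin{proof}
Let $L_0$ be a moment functional on $X_0=\pset^n$. Suppose that $L_i$ is a moment functional on a closed set $X_i\neq\emptyset$. Let $V_i$ be the space of restrictions of forms of degree $2d$ to the cone over $X_i$. The moment cone in $V_i^*$ is closed and pointed. Subtract from $L_i$ the largest possible multiple of a point evaluation on $X_i$. The result $L_{i+1}$ is a boundary point of this cone. So there is a non-zero $f_i\in V_i$ with $f_i\geq0$ and $L_{i+1}(f_i)=0$. Then $L_{i+1}$ is a moment functional on $X_{i+1}=X_i\cap\cZ(f_i)$. The process ends with $X_r=\emptyset$, and $L_0$ is represented by at most $r$ atoms. With $\delta_i=\dim V_i-\dim V_{i+1}-1\geq0$ we have $r=m-\sum_i\delta_i$.

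Let $\mathfrak g_0$ be the space of all real matrices of size $n+1$. Suppose that $e^{t\xi}X_i=X_i$ for all $\xi\in\mathfrak g_i$ and $t\in\rset$. Then $\xi f=\frac{d}{dt}f\circ e^{t\xi}|_{t=0}$ defines an action of $\xi$ on $V_i$. Put $\mathfrak g_{i+1}=\{\xi\in\mathfrak g_i:\xi f_i\in\rset f_i\}$. The flows of the elements of $\mathfrak g_{i+1}$ preserve $X_{i+1}$, so the recursion continues. Since $f_i\geq0$, each $\xi f_i$ with $\xi\in\mathfrak g_i$ vanishes on $X_{i+1}$, as does $f_i$. Hence $\delta_i\geq\dim\mathfrak g_i-\dim\mathfrak g_{i+1}$. If $\mathfrak g_r$ contains only scalar matrices, then $\sum_i\delta_i\geq(n+1)^2-1$ and we are done.

Otherwise let $\xi\in\mathfrak g_r$ be non-scalar. Let $i$ be the last index for which $X_i$ contains a point $x$ that is not an eigenvector of $\xi$. Some $2\times2$ minor $q(y)$ of the matrix $(y,\xi y)$ is non-zero at $x$. The quadratic form $q$ vanishes on $X_{i+1}$, but it is non-zero at infinitely many points $e^{t\xi}x$ of $X_i$. Any $2d-1$ points of $\pset^n$ impose independent conditions on forms of degree $2d-2$. So the multiples of $q$ span a subspace of $V_i$ of dimension at least $2d-1$ which vanishes on $X_{i+1}$. Thus $\delta_i\geq2d-2\geq(n+1)^2-1$.
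\end{proof}

Together with Theorem \ref{thm:main} this gives

\begin{thm}\label{thm:proj}
If $n\geq25$ and $2d>(n+1)^2$, then
\[(n+1)^2-1\leq\binom{n+2d}{n}-\cat_{n,2d}(\pset^n)\leq n^2+O(n^{3/2})\]
with an absolute implied constant.
\end{thm}

\section{Carath\'eodory Numbers, Flat Extensions and Sums of Powers}\label{sec:appl}

Let $L$ be a moment functional on $\cA_{2d}$ and $r\geq d-1$. A \emph{flat extension of order $r$} is an extension $\tilde L$ of $L$ to $\cA_{2r+2}$ whose Hankel matrix $H_{r+1}=(\tilde L(x^{a+b}))_{|a|,|b|\leq r+1}$ is positive semidefinite and has the same rank as $H_r$. By the theorem of Curto and Fialkow \cite{CF}, see also \cite{Sch}, $L$ then has a representing measure with $\operatorname{rank}H_r$ atoms. Conversely, a representing measure with the least number of atoms provides a flat extension of order $2d$. It was shown in \cite{DK} that this worst case occurs when $n$ is large compared with $d$. We find that it occurs for all large degrees in one fixed dimension.

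\begin{cor}
For all $n\geq25$ and $d\geq64$ there is a moment functional on $\cA_{2d}$ which has no flat extension of order less than $2d$.
\end{cor}
\begin{proof}
We have $m_{2d}-m_{2d-1}\geq\binom{n+3}{4}>\frac12(n+1)(3n+2)$. By Theorem \ref{thm:main} some moment functional needs more than $m_{2d-1}$ atoms. On the other hand, $\operatorname{rank}H_r\leq m_{2d-1}$ for $r<2d$.
\end{proof}

The apolar scalar product identifies moment functionals on $\pset^n$ with sums of $2d$-th powers of real linear forms in $n+1$ variables, see \cite{Re1} and \cite[Sect.\ 7]{DS}. Under this identification the Carath\'eodory number is the largest length of such a sum, that is, Reznick's width. So Theorem \ref{thm:main} has the following reformulation.

\begin{cor}
Let $n\geq25$ and $d\geq64$. Some sum of $2d$-th powers of real linear forms in $n+1$ variables is not a sum of fewer than $\binom{n+2d}{n}-\frac12(n+1)(3n+2)$ such powers.
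\end{cor}

The term $\binom{n+1}2$ in Theorem \ref{thm:poly} comes from the products $p_d(x_i)p_d(x_r)$, which our first order argument does not detect. The restriction $n\geq25$ comes from the use of Proposition \ref{prop:SLP} up to degree $4d$. We do not know whether either is necessary.

\begin{center}\it
{\bf Question:} Is $\cat_{n,2d}(\pset^n)\geq\binom{n+2d}{n}-(n+1)^2$ for each $n\geq3$ and all large $d$?
\end{center}

\end{document}
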